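# Cap sets larger than 5^{n/2}

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for all large $n$ there is a cap set in $\mathbb F_3^n$ with more than $2.2389^n$ points. The best previous base was $2.2292\ldots$, due to Lu. The new base exceeds $\sqrt5$. It also exceeds $124^{1/6}=2.2330\ldots$, the lower bound conjectured by Tyrrell. The proof uses no computer search.

## 1. Introduction

A *cap set*, or *cap*, is a subset of $\mathbb F_3^n$ in which $x+y+z=0$ implies $x=y=z$. For $\Omega\subseteq\mathbb F_3^n$, let $\alpha(\Omega)$ be the largest size of a cap contained in $\Omega$. Products of caps are caps, so Fekete's lemma gives
$$\Lambda:=\lim_{n\to\infty}\alpha(\mathbb F_3^n)^{1/n}=\sup_{n\ge1}\alpha(\mathbb F_3^n)^{1/n}.$$
Ellenberg and Gijswijt [4] proved that $\Lambda<2.7552$. The previous lower bounds are as follows.

| Lower bound | Source |
|---|---|
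| 2.2101 | Calderbank and Fishburn [1] |
| 2.2173 | Edel [3] |
| 2.2180 | Tyrrell [9] |
| 2.2202 | Romera-Paredes et al. [8] |
| 2.2203 | Zhai et al. [10] |
| 2.22175 | announced by Naslund, as reported in [6] |
| 2.229206 | Lu [6] |

**Theorem 1.** *We have $\Lambda\ge 282^{1/7}>2.2389$. Hence, for all sufficiently large $n$, there is a cap set in $\mathbb F_3^n$ of size greater than $2.2389^n$.*

The admissible-set method of Edel and Tyrrell, applied to their six-dimensional caps, cannot give more than $124^{1/6}$ [9, Section 4]. Tyrrell conjectured that all constant-weight admissible sets exist, and therefore that $\Lambda\ge124^{1/6}$. Pebody [7] disproved the existence statement. Theorem 1 shows that the conjectured bound on $\Lambda$ nevertheless holds, with strict inequality.

**Method and credit.** We combine two known structures.

- *Extendable triples* $(B;A_1,A_2)$ come from [1, 3, 9]. Lemma 3(a) is a form of the basic step of those constructions.
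- *Slots* $(O,T)$ come from Lu [6]. Lu projects the 512-point cap of [8] to a slot in $\mathbb F_3^7$, and fills sets that are not caps by pooling many positions. Lemma 7 is modelled on the gluing of sunflower-free families due to Deuber, Erdős, Gunderson, Kostochka and Meyer [2], which Lu also uses.

The explicit sets in Section 4 are, up to a change of coordinates, sections of Holden's 1104-point cap in $\mathbb F_3^9$ [5].

The main new ingredient is Lemma 6. From one slot it produces an extendable triple in which each of $A_1,A_2$ is the union of the two parts of a new slot. These unions need not be caps, so we measure sets by a relative capacity instead of by cardinality. The triple can then be fed back into the next input slot. This recursion already gives $\Lambda>\sqrt5$ (Section 6). A second operation, Lemma 3(b), gives Theorem 1 (Section 7). Apart from Fekete's lemma and the Perron–Frobenius theorem, everything we use is proved below.

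**Conventions.** All sets of vectors are non-empty, and we reorder the factors of a Cartesian product freely. A triple $(P_1,P_2,P_3)$ of subsets of one space is *free* if there are no $p_i\in P_i$, distinct or not, with $p_1+p_2+p_3=0$. The order of the three sets is irrelevant. Sets $\Omega_1,\dots,\Omega_s$ are *separated* if $(\Omega_i,\Omega_j,\Omega_k)$ is free unless $i=j=k$. Separated sets are disjoint, since $x+x+x=0$.

## 2. Relative capacity

Consider a finite list of sets $H_i\subseteq\mathbb F_3^{d_i}$ with prices $p_i>0$. A *helper* is a formal product $H=\prod_i H_i^{m_i}$ with all $m_i\ge0$, and its price is $p(H)=\prod_i p_i^{m_i}$. The empty product is a point, of price 1.

We call the list a *price list* if it contains $\mathbb F_3$ with price $\Lambda$, and $\alpha(H)\le p(H)$ for every helper $H$. The list consisting of $\mathbb F_3$ alone is a price list, since $\alpha(\mathbb F_3^m)\le\Lambda^m$.

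Given a price list and a set $\Omega\subseteq\mathbb F_3^d$, put
$$f_k(\Omega)=\sup_H\frac{\alpha(\Omega^k\times H)}{p(H)},\qquad w(\Omega)=\sup_{k\ge1}f_k(\Omega)^{1/k},$$
where $H$ runs over all helpers.

**Lemma 2.** *For every price list the following hold.*

1. *The function $w$ is monotone under inclusion, and $w(C)\ge|C|$ for every cap $C$.*
2. *For every helper $H$ we have $w(H)\le p(H)$ and $w(\Omega^k\times H)\le w(\Omega)^kp(H)$. In particular, $w(\Omega)\le\Lambda^d$ for $\Omega\subseteq\mathbb F_3^d$.*
3. *We have $w(\Omega\times\Omega')\ge w(\Omega)w(\Omega')$.*
4. *If $\Omega_1,\dots,\Omega_s$ are separated, then $w(\bigcup_i\Omega_i)\ge\sum_i w(\Omega_i)$.*
5. *Adding any set $\Sigma$ to the list, with price $w(\Sigma)$, gives another price list. Doing so does not decrease $w$.*

*Proof.* Part 1 follows from the definition, using the empty helper. For part 2, if $H'$ is a helper and $l\ge1$, then
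$$\alpha\big((\Omega^k\times H)^l\times H'\big)\le w(\Omega)^{kl}\,p(H)^l\,p(H').$$
This holds by the definition of $w$ when $k\ge1$, and by the definition of a price list when $k=0$. For part 5, we have $\alpha(\Sigma^j\times H)\le w(\Sigma)^jp(H)$ for the same reasons, and a longer list only enlarges the supremum defining $f_k$.

Taking products of caps gives $f_{k+l}(\Omega)\ge f_k(\Omega)f_l(\Omega)$. Hence $f_k(\Omega)^{1/k}\to w(\Omega)$ by Fekete's lemma. Likewise $f_k(\Omega\times\Omega')\ge f_k(\Omega)f_k(\Omega')$, and part 3 follows.

For part 4, let $\Omega=\bigcup_i\Omega_i$. Fix integers $k_i\ge0$ with sum $k$, and helpers $H^{(1)},\dots,H^{(s)}$ with product $H$. For each word $j_1\dots j_k$ in which each letter $i$ occurs $k_i$ times, choose a cap of size $\prod_i\alpha(\Omega_i^{k_i}\times H^{(i)})$ in $\Omega_{j_1}\times\dots\times\Omega_{j_k}\times H$. By separation, these caps are disjoint and their union is a cap. Thus
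$$f_k(\Omega)\ge\binom{k}{k_1,\dots,k_s}\prod_i f_{k_i}(\Omega_i).$$
Let $0<u_i<w(\Omega_i)$. There is a $c>0$ with $f_l(\Omega_i)\ge cu_i^l$ for all $i$ and all $l\ge0$. Choosing the largest term of the multinomial expansion gives
$$f_k(\Omega)\ge c^s(k+1)^{-s}\Big(\sum_i u_i\Big)^k.$$
Take $k$-th roots, let $k\to\infty$, and then let $u_i\to w(\Omega_i)$. ∎

Until Section 7 the price list is fixed but arbitrary.

## 3. Slots and extendable triples

A *slot* is a pair $(O,T)$ of subsets of one space such that $(T,T,O)$ is free. It *has weights* $(o,t)$ if $w(O)\ge o$ and $w(T)\ge t$. Its *union* is $O\cup T$. The *scalar slot* $(\{1,-1\},\{0\})$ in $\mathbb F_3$ has weights $(2,1)$.

An *extendable triple* is a triple $(B;A_1,A_2)$ of subsets of one space such that $(B,B,A_1\cup A_2)$ and $(B,A_1,A_2)$ are free. It *has weights* $(b;a_1,a_2)$ if $w(B)\ge b$, $w(A_1)\ge a_1$ and $w(A_2)\ge a_2$.

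Weights are always positive lower bounds. None of these sets is required to be a cap.

**Lemma 3 (insertion).** *Let $(B;A_1,A_2)$ be an extendable triple with weights $(b;a_1,a_2)$, and let $(O,T)$ be a slot with weights $(o,t)$. Put*
$$O_1=A_1\times O,\qquad T_1=(A_2\times T)\cup(B\times O),$$
$$O_2=A_2\times O,\qquad T_2=A_1\times T.$$

*(a) The pair $(O_1,T_1)$ is a slot with weights $(a_1o,\ a_2t+bo)$. The pair $(O_2,T_2)$ is a slot with weights $(a_2o,\ a_1t)$.*

*(b) The triple $(B\times T;\ O_1\cup T_1,\ O_2\cup T_2)$ is extendable, and $w(B\times T)\ge bt$.*

*Proof.* (a) Take two points of $T_1$ and one of $O_1$. If both points of $T_1$ lie in $A_2\times T$, the second components lie in $(T,T,O)$. Otherwise the first components lie in $(B,A_2,A_1)$ or $(B,B,A_1)$. All three triples are free, so $(O_1,T_1)$ is a slot. The pair $(O_2,T_2)$ is a slot because of its second components.

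The sets $A_2\times T$ and $B\times O$ are separated, since $(T,T,O)$ and $(B,B,A_2)$ are free. Lemma 2 now gives the weights.

(b) Take two points of $B\times T$ and one point of $O_1\cup T_1\cup O_2\cup T_2$. If the last point lies in $B\times O$, the second components lie in $(T,T,O)$. Otherwise the first components lie in $(B,B,A_1\cup A_2)$. So the sum is non-zero.

Now suppose that points of $B\times T$, $O_1\cup T_1$ and $O_2\cup T_2$ sum to zero. Since $(T,T,O)$ is free, the second components of the last two points lie both in $T$ or both in $O$. In the first case the first components lie in $(B,A_2,A_1)$. In the second case they lie in $(B,A_1,A_2)$ or $(B,B,A_2)$. All these triples are free, a contradiction. The bound on $w(B\times T)$ is Lemma 2(3). ∎

We need one more elementary tool. Call three subsets of $\{1,\dots,6\}$ *compatible* if no element lies in exactly one of them. Given slots $(O_i,T_i)$ for $1\le i\le6$, the *box* of $s\subseteq\{1,\dots,6\}$ is the product whose $i$-th factor is $O_i$ if $i\in s$ and $T_i$ otherwise. If points of three boxes sum to zero, then the three subsets are compatible.

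For six scalar slots, the box of $s$ is the set of vectors in $\mathbb F_3^6$ with support $s$. This box is a cap, since $\{1,-1\}$ is a cap.

**Lemma 4.** *Each of three compatible sets lies in the union of the other two and contains their symmetric difference. Three compatible 3-sets are either all equal, or are three distinct subsets of a 4-set.*

*Proof.* The first statement is immediate. It shows that if two of three compatible 3-sets are equal, then so is the third. In any case each element of the union is covered at least twice, so the union has at most $\lfloor 9/2\rfloor=4$ elements. ∎

## 4. A configuration in dimension six

Write $[123,124,\dots]$ for the set of all vectors in $\mathbb F_3^6$ whose support is one of the listed sets. Let
$$W=[1,2,3,4,5,6],\qquad R=\{x\in\{1,-1\}^6:\ x_1x_2\cdots x_6=1\}.$$
These are caps, of sizes 12 and 32. Two vectors of $R$ agree in an even number of coordinates, so **every vector of $R+R$ has support of even size**. Define
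$$\begin{aligned}
X&=[123,124,135,136,245,246,345,346], & U&=[156,256]\cup R,\\
Y&=[123,124,145,146,235,236,345,346], & V&=[12356,12456].
\end{aligned}$$
Their images under the coordinate permutation $1\mapsto3\mapsto2\mapsto4\mapsto1$ are
$$\begin{aligned}
X'&=[134,234,145,146,235,236,125,126], & U'&=[356,456]\cup R,\\
Y'&=[134,234,135,136,245,246,125,126], & V'&=[13456,23456].
\end{aligned}$$

**Lemma 5.**

*(a) The sets $X,Y,U,V$ are caps, with $|X|=|Y|=|V|=64$ and $|U|=48$.*

*(b) The triples $(U,U,X\cup Y\cup V)$, $(X,X,V)$, $(Y,Y,V)$ and $(X,Y,U)$ are free.*

*(c) The triples $(W,\ X\cup V,\ X'\cup V')$ and $(W,\ Y\cup U,\ Y'\cup U')$ are free. So is $(W,W,Z)$ for each $Z\in\{X,Y,U,V,X',Y',U',V'\}$.*

*Proof.* The transposition of coordinates 1 and 2 exchanges $X$ and $Y$ and preserves $U$ and $V$.

(a) The sizes are clear. For $X$, by Lemma 4 it suffices to check that no 4-set contains three of its supports. The sets
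$$1234,\quad 1235,\quad 1245,\quad 1345,\quad 2345$$
contain two each, and the same holds with 6 in place of 5. A 4-set containing $56$ contains at most two, because no support of $X$ contains $56$. So $X$ is a cap, and hence so is $Y$. The set $V$ is a cap because neither of its two supports contains the other.

For the same reason $[156,256]$ is a cap. A zero-sum triple in $U$ cannot have exactly two entries in $R$, by parity. It cannot have exactly one, because $156\cup256$ misses coordinates 3 and 4. So $U$ is a cap.

(b) Every support in $X\cup Y\cup V$ has odd size, meets $\{3,4\}$, and contains neither $134$ nor $234$. Now let $u,u'\in U$.

- If both lie in $R$, the support of $u+u'$ has even size.
- If neither lies in $R$, the support of $u+u'$ misses $\{3,4\}$.
- If exactly one lies in $R$, the support of $u+u'$ contains $134$ or $234$.

So $(U,U,X\cup Y\cup V)$ is free.

If two 3-sets are compatible with a 5-set, they cover it. An element outside the 5-set would have to lie in both 3-sets, which could then cover only four further elements. So their union equals the 5-set. The supports of $X$ inside $12356$ are $123,135,136$, which all contain $13$. Those inside $12456$ are $124,245,246$, which all contain $24$. In both cases any two have a union of size at most 4. So $(X,X,V)$ is free, and by symmetry so is $(Y,Y,V)$.

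Finally, suppose $x+y+u=0$ with $x\in X$, $y\in Y$ and $u\in U$. If $u\in R$, the supports of $x$ and $y$ are complementary. But the complements of the supports of $X$ are
$$456,\ 356,\ 246,\ 245,\ 136,\ 135,\ 126,\ 125,$$
and none is a support of $Y$.

So $u$ has support $i56$ with $i\in\{1,2\}$. No support of $X$ or $Y$ contains $56$. By Lemma 4, the supports of $x$ and $y$ are therefore $ij5$ and $ij6$, in some order, for some $j$. The list for $X$ forces $\{i,j\}\in\{13,24\}$, while the list for $Y$ forces $\{i,j\}\in\{14,23\}$. This is a contradiction.

(c) Two distinct sets of odd size have a symmetric difference of size at least 2, so they are not compatible with a singleton. Apart from $R$, all supports in the eight sets have odd size. By inspection, $X\cup V$ and $X'\cup V'$ share no support, and $Y\cup U$ and $Y'\cup U'$ share no support of size 3.

It remains to consider vectors of $R$. The sum of two of them has support of even size. The sum of one of them and a vector with support of size 3 has support of size at least 3. Neither sum lies in $-W=W$.

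The last assertion holds because vectors of $W+W$ have support of size at most 2. ∎

**Lemma 6 (lifting).** *Let $(O,T)$ be a slot with weights $(o,t)$. Then $(O\cup T)\times\mathbb F_3^6$ contains an extendable triple $(B;A_1,A_2)$ such that $w(B)\ge12t$, and each of $A_1,A_2$ is the union of a slot with weights*
$$(64o+64t,\ \ 48o+64t).$$

*Proof.* Put
$$O^*=(O\times Y)\cup(T\times V),\qquad T^*=(O\times U)\cup(T\times X).$$
In a zero-sum triple, the first components cannot include exactly one element of $O$. So a zero-sum triple in $(T^*,T^*,O^*)$ would have its second components in one of
$$(X,X,V),\qquad (U,U,Y),\qquad (U,U,V),\qquad (X,U,Y).$$
These are free by Lemma 5(b). Thus $(O^*,T^*)$ is a slot.

The two pieces of $O^*$ are separated, because $(T,T,O)$ and $(Y,Y,V)$ are free. The two pieces of $T^*$ are separated, because $(T,T,O)$ and $(U,U,X)$ are free. Lemmas 2 and 5(a) give the stated weights.

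The primed sets give a second slot with the same weights. Let $A_1,A_2$ be the unions of the two slots, so that
$$\begin{aligned}
A_1&=\big(T\times(X\cup V)\big)\cup\big(O\times(Y\cup U)\big),\\
A_2&=\big(T\times(X'\cup V')\big)\cup\big(O\times(Y'\cup U')\big).
\end{aligned}$$
Let $B=T\times W$. Then $w(B)\ge12t$, and $(B,B,A_1\cup A_2)$ is free by Lemma 5(c).

Suppose points of $B,A_1,A_2$ sum to zero. The first component of the point of $B$ lies in $T$. Hence the other two first components lie both in $T$ or both in $O$. Lemma 5(c) excludes each case. ∎

## 5. The capacity of the union of a slot

For $o,t>0$ let
$$M(o,t)=\begin{pmatrix}10o^2t^3+o^5&10o^3t^2\\[2pt] 5o^2t^3+2t^5&5o^3t^2+10ot^4\end{pmatrix},$$
and let $\rho(o,t)$ be its largest eigenvalue. The function $\rho$ is homogeneous of degree 5.

**Lemma 7.** *If $(O,T)$ is a slot with weights $(o,t)$, then $\Lambda\,w(O\cup T)^5\ge\rho(o,t)$.*

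*Proof.* Let
$$\mathcal D=\{123,124,135,146,156,236,245,256,345,346\},$$
and let $\mathcal D'$ consist of the other ten 3-subsets of $\{1,\dots,6\}$. The members of $\mathcal D'$ are exactly the complements of the members of $\mathcal D$. So no two members of the same family cover $\{1,\dots,6\}$. Every 2-set lies in exactly two members of each family. Taking complements, every 4-set contains exactly two members of each family.

Let $(O_0,T_0)$ be any slot, with weights $(o_0,t_0)$. Form boxes using this slot in position 1 and $(O,T)$ in positions $2,\dots,6$. Let $P$, $P'$ and $J$ be the unions of the boxes of the members of $\mathcal D$, the members of $\mathcal D'$, and the six singletons, respectively. Let $F$ be the box of $\{1,\dots,6\}$.

By Lemma 4, the boxes making up $P$ are separated, and the same holds for $P'$ and for $J$. The triples
$$(P,P,F),\quad(P',P',F),\quad(J,J,P),\quad(J,J,P'),\quad(J,J,F)$$
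are free, because the first two subsets cannot cover the third. The triple $(J,P,P')$ is free, because distinct 3-sets have a symmetric difference of size at least 2.

Append one coordinate, and put
$$O_1=(P'\times\{1,-1\})\cup(F\times\{0\}),\qquad T_1=(P\times\{0\})\cup(J\times\{1,-1\}).$$
In a zero-sum triple, the last coordinates are all equal or all distinct. A zero-sum triple in $(T_1,T_1,O_1)$ would therefore give one in $(P,P,F)$, $(J,J,P')$, $(J,J,F)$ or $(P,J,P')$. Hence $(O_1,T_1)$ is a slot.

The three layers of $O_1$, according to the last coordinate, are separated because $(P',P',F)$ is free. The three layers of $T_1$ are separated because $(J,J,P)$ is free. So
$$w(O_1)\ge2w(P')+w(F),\qquad w(T_1)\ge w(P)+2w(J).$$
The element 1 lies in five members of each of $\mathcal D$ and $\mathcal D'$. Lemma 2 therefore gives
$$w(P),\,w(P')\ge5o^2t^3o_0+5o^3t^2t_0,\qquad w(J)\ge t^5o_0+5ot^4t_0,\qquad w(F)\ge o^5o_0.$$
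Thus $(O_1,T_1)$ has weights $M(o,t)\binom{o_0}{t_0}$.

Start with $(O_0,T_0)=(O,T)$ and repeat this step $n$ times, always using $(O,T)$ in positions $2,\dots,6$. The resulting slot $(O_n,T_n)$ lies in $(O\cup T)^{5n+1}\times\mathbb F_3^n$ and has weights $M(o,t)^n\binom ot$. The matrix has a positive eigenvector for $\rho(o,t)$. So, for some $c>0$ and all $n$,
$$c\,\rho(o,t)^n\le w(O_n)\le w(O\cup T)^{5n+1}\Lambda^n,$$
where the second inequality is Lemma 2(2). Take $n$-th roots and let $n\to\infty$. ∎

**Corollary 8.** *Suppose $\Lambda\le2.239$, and let $(q,\varphi)$ be one of*
$$(1.2,\ 1.697),\qquad(1.1982,\ 1.6959),\qquad(1.1373,\ 1.6586).$$
*Then every slot $(O,T)$ with weights $(qt,t)$ satisfies $w(O\cup T)\ge\varphi t$.*

*Proof.* By Lemma 7 and homogeneity, it suffices to show that $\rho(q,1)\ge2.239\,\varphi^5$. In the table, $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is $M(q,1)$ with its entries rounded down.

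| $q$ | $a,\ b,\ c,\ d$ | $z$ | $(z-a)(z-d)$ | $bc$ | $2.239\,\varphi^5$ |
|---|---|---|---|---|---|
| 1.2 | 16.8883, 17.28, 9.2, 20.64 | 31.5112 | $<158.969$ | $=158.976$ | $<31.4\!+\!0.1111$ |
| 1.1982 | 16.8265, 17.2023, 9.1784, 20.5831 | 31.4095 | $<157.882$ | $>157.889$ | $<31.4091$ |
| 1.1373 | 14.8372, 14.7104, 8.4672, 18.7282 | 28.11 | $<124.523$ | $>124.555$ | $<28.1037$ |

In each row the characteristic polynomial of the rounded matrix is negative at $z$. The largest eigenvalue of a positive matrix is monotone in its entries, so $\rho(q,1)>z>2.239\,\varphi^5$. ∎

## 6. A first bound

The following weaker result shows the recursion in its simplest form.

**Proposition 9.** *We have $\Lambda^7\ge280$. In particular, $\Lambda>\sqrt5$.*

*Proof.* We may assume that $\Lambda\le2.239$. Suppose $\mathbb F_3^d$ contains an extendable triple with weights $(3a;64a,64a)$. Applying Lemma 3(a) with the scalar slot gives a slot in $\mathbb F_3^{d+1}$ with weights $(128a,70a)$.

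Lemma 6 then gives an extendable triple $(B;A_1,A_2)$ in $\mathbb F_3^{d+7}$ with
$$w(B)\ge840a=280\cdot3a.$$
Each $A_i$ is the union of a slot with weights $64a\,(198,166)$. This slot also has weights $64a\cdot165\cdot(1.2,\,1)$. By Corollary 8,
$$w(A_i)\ge64a\cdot165\cdot1.697>280\cdot64a.$$

So seven more coordinates multiply all three weights by 280. Start from the extendable triple $(\{0\};\{1\},\{1\})$ in $\mathbb F_3$, with $a=1/64$. After $n$ steps, Lemma 2(2) gives $280^n\le\Lambda^{7n+1}$. Hence $\Lambda^7\ge280$. Finally, $280^2=78400>78125=5^7$. ∎

## 7. Proof of Theorem 1

We add an application of Lemma 3(b) to each step of the recursion. This consumes an auxiliary slot. We choose that slot to be almost as cheap as possible, so that its price is recovered from the slots produced by Lemma 6.

Suppose, for a contradiction, that $\Lambda^7<282$. Then $\Lambda<2.239$, so Corollary 8 applies. Put
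$$q=1.1982,\qquad x=0.0447.$$

### The auxiliary slot

Let $\theta$ be the infimum of $w(O\cup T)/t$, taken over all price lists, all $t>0$, and all slots $(O,T)$ with weights $(qt,t)$ for that list. Corollary 8 holds for every price list, so $\theta\ge1.6959$.

Lemma 6, applied to the scalar slot, gives a slot in $\mathbb F_3^7$ with weights $(192,160)$. Since $192\ge160q$, Lemma 2(2) gives $\theta\le\Lambda^7/160$. Therefore
$$1.6959\le\theta\le1.7625. \tag{1}$$

Since $282/\Lambda^7>1$, we can choose a price list, a number $\tau>0$ and a slot $(O_0,T_0)$ with weights $(q\tau,\tau)$ such that $\Sigma=O_0\cup T_0$ and $p=w(\Sigma)$ satisfy
$$p\,\Lambda^7<282\,\theta\tau. \tag{2}$$
Add $\Sigma$ to this list with price $p$. By Lemma 2(5) the result is a price list, and $(O_0,T_0)$ still has weights $(q\tau,\tau)$. From now on, $w$ refers to the enlarged list. By the definition of $\theta$,
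$$w(O\cup T)\ge\theta t\quad\text{for every slot $(O,T)$ with weights }(qt,t). \tag{3}$$

### The recursive step

**Claim.** *If a set $N$ contains an extendable triple with weights $(xa;a,a)$, then $N\times\Sigma\times\mathbb F_3^7$ contains one with weights $(xa';a',a')$, where $a'=282\,\theta\tau a$.*

*Step 1.* Apply Lemma 3 to the given triple and the slot $(O_0,T_0)$. The two slots in part (a) have weights $a\tau\,(q,\,1+qx)$ and $a\tau\,(q,\,1)$. We have
$$1+qx\ge1.0535,\qquad q\ge1.0535\cdot1.1373,\qquad 1.0535\cdot1.6586\ge1.7473.$$
By Corollary 8, the union of the first slot has $w\ge1.7473\,a\tau$. By (3), the union of the second has $w\ge\theta a\tau$. So Lemma 3(b) gives an extendable triple in $N\times\Sigma$ with weights
$$a\tau\,(x;\ 1.7473,\ \theta).$$

*Step 2.* Apply Lemma 3(a) to this triple and the scalar slot. We obtain a slot in $N\times\Sigma\times\mathbb F_3$ with weights
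$$a\tau\,(3.4946,\ \theta+2x).$$
By (1), $\theta+2x\ge1.7853$.

*Step 3.* Apply Lemma 6 to this slot, obtaining an extendable triple $(B;A_1,A_2)$ in $N\times\Sigma\times\mathbb F_3^7$. We have
$$64\cdot3.4946+64\cdot1.7853=337.9136>337.8924=282q,$$
$$48\cdot3.4946+64\cdot1.7853=282.$$
So each $A_i$ is the union of a slot with weights $282\,a\tau\,(q,1)$. By (3), $w(A_i)\ge282\,\theta\tau a=a'$.

Also $w(B)\ge12(\theta+2x)\,a\tau$. By the upper bound in (1),
$$12(\theta+2x)-282\,x\theta=1.0728-0.6054\,\theta>0.$$
Hence $w(B)\ge xa'$. This proves the claim.

### Conclusion

The extendable triple $(\{0\};\{1\},\{1\})$ in $\mathbb F_3$ has weights $(x;1,1)$. Apply the claim $n$ times. By Lemma 2(1) and (2),
$$(282\,\theta\tau)^n\le w\big(\Sigma^n\times\mathbb F_3^{7n+1}\big)\le\Lambda\,(p\Lambda^7)^n$$
for every $n$. This contradicts (2), so $\Lambda^7\ge282$.

Since $2.2389^7<281.997$, we have $\Lambda>2.2389$. The statement for all large $n$ follows from $\alpha(\mathbb F_3^n)^{1/n}\to\Lambda$. ∎

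## References

1. A. R. Calderbank and P. C. Fishburn, *Maximal three-independent subsets of $\{0,1,2\}^n$*, Des. Codes Cryptogr. 4 (1994).
2. W. A. Deuber, P. Erdős, D. S. Gunderson, A. V. Kostochka and A. G. Meyer, *Intersection statements for systems of sets*, J. Combin. Theory Ser. A 79 (1997).
3. Y. Edel, *Extensions of generalized product caps*, Des. Codes Cryptogr. 31 (2004).
4. J. S. Ellenberg and D. Gijswijt, *On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression*, Ann. of Math. 185 (2017).
5. M. Holden, *Large caps in $\mathbb F_3^9$ and $\mathbb F_3^{11}$*, arXiv:2611.19543 (2026).
6. Z. Lu, *A constructive lower bound for the growth constant of ternary cap sets*, arXiv:2611.30110 (2026).
7. L. Pebody, *Admissable sets do not exist for all parameters*, arXiv:2403.00478 (2024).
8. B. Romera-Paredes et al., *Mathematical discoveries from program search with large language models*, Nature 625 (2024).
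9. F. Tyrrell, *New lower bounds for cap sets*, Discrete Analysis 2023:20; arXiv:2209.10045.
10. Zhai et al., *X-evolve: Solution space evolution powered by large language models*, preprint (2025).
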